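\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Exact thresholds for monochromatic path and cycle covers\\ of Erd\H{o}s--Gy\'arf\'as type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Chen recently completed the proof of a 1995 conjecture of Erd\H{o}s and
Gy\'arf\'as: $\sqrt n$ paths of one color suffice to cover a red--blue
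edge-colored $K_n$. Liu, Teodomiro and Yang then showed that $\ceil{\sqrt n}$
cycles of one color suffice. We solve the general problem behind both results.
For all $a,b\ge1$ and $u,v\ge0$, we determine exactly for which $n$ every
red--blue $K_n$ has $a$ red paths missing at most $u$ vertices or $b$ blue paths
missing at most $v$ vertices, and we show that the paths can be chosen
edge-disjoint. We also determine the exact threshold for cycles, again for all
values of the parameters. In particular, the red and blue path cover numbers have
product at most $n$, and the optimal bound for covers by cycles of one color is
$\ceil{\sqrt{n-1}}$ for every $n\ge6$.
\end{abstract}

\medskip

{\bf Keywords:} Edge-coloring, path cover, cycle cover, Ramsey number

\section{Introduction}

Gerencs\'er and Gy\'arf\'as~\cite{GG} observed that two monochromatic paths,
possibly of different colors, always cover a red--blue edge-colored $K_n$. No
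bounded number of paths is enough if they must share a color. Erd\H{o}s and
Gy\'arf\'as estimated how much a given number of such paths can cover.

\begin{theorem}[Erd\H{o}s and Gy\'arf\'as~\cite{EG}]\label{thm:EG}
For every $\ell\ge1$, every red--blue edge-colored $K_n$ has $\ell$ paths of one
color that together contain at least $(\ell+1)n/(\ell+2)$ vertices.
\end{theorem}

They also showed that $2\sqrt n$ paths of one color cover all vertices, and
conjectured that $\sqrt n$ paths do. Pokrovskiy, Versteegen and
Williams~\cite{PVW} verified this for $n>20^{40}$, and Chen and Chen removed the
restriction on $n$.

\begin{theorem}[Chen and Chen~\cite{CC}]\label{thm:CC}
Every red--blue edge-colored $K_n$ has at most $\sqrt n$ paths of one color that
together contain all vertices.
\end{theorem}

An analogue for cycles followed shortly afterwards. As usual, single vertices and
single edges count as cycles.

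\begin{theorem}[Liu, Teodomiro and Yang~\cite{LTY}]\label{thm:LTY}
Every red--blue edge-colored $K_n$ has at most $\ceil{\sqrt n}$ cycles of one
color that together contain all vertices.
\end{theorem}

These theorems treat the two colors alike, and Theorem~\ref{thm:EG} is not exact.
We allow each color its own number of paths and its own number of uncovered
vertices. Throughout the paper, $a,b\ge1$ and $u,v\ge0$ are integers, and
\[
   \alpha=a+u,\qquad \beta=b+v.
\]
An \emph{$(a,u;b,v)$-path cover} is either a family of at most $a$ red paths
missing at most $u$ vertices, or a family of at most $b$ blue paths missing at
most $v$ vertices. An \emph{$(a,u;b,v)$-cycle cover} is defined in the same way.
Our first result is the exact threshold for paths.

\begin{theorem}\label{thm:paths}
Every red--blue edge-coloring of $K_n$ has an $(a,u;b,v)$-path cover if and only if
\[
   n\le\alpha+\beta+\min\{a\beta,\,b\alpha\}.
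\]
When this inequality holds, the paths can be chosen pairwise edge-disjoint.
\end{theorem}

The case $a=b=1$ is the Ramsey number of two paths, found in~\cite{GG}. Taking
$u=v=0$, and then $a=b=\ell$ and $u=v$, gives the two parts of the next corollary.
Each part implies Theorem~\ref{thm:CC}, and the second is the exact form of
Theorem~\ref{thm:EG}.

\begin{corollary}\label{cor:paths}
Let $K_n$ be red--blue edge-colored.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item If $p_{\rm r}$ and $p_{\rm b}$ are the least numbers of edge-disjoint red,
respectively blue, paths covering all vertices, then $p_{\rm r}\,p_{\rm b}\le n$.
\item For every $\ell\ge1$, there are at most $\ell$ edge-disjoint paths of one
color covering at least
\[
   \min\left\{n,\ \floor{\frac{(\ell+1)n}{\ell+2}}+\ell\right\}
\]
vertices. This is best possible for all $n$ and $\ell$, even for paths that may
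share edges.
\end{enumerate}
\end{corollary}

For cycles there are further extremal colorings. With $u$ and $v$ fixed, put
\[
M(a,b)=\begin{cases}
(a-1)(b-1)&\text{if }u=v=0,\\
\min\{a(\beta-1),\,b(\alpha-1)\}&\text{otherwise.}
\end{cases}
\]
We also need a correction term $\varepsilon$, which vanishes unless
$\min\{\alpha,\beta\}=2$. Let $\varepsilon=2$ if $a=b=u=v=1$. Apart from this case,
let $\varepsilon=1$ if $\beta=2\le\alpha$ and $u\le1$, or if $\alpha=2\le\beta$ and
$v\le1$. In all other cases let $\varepsilon=0$.

\begin{theorem}\label{thm:cycles}
Every red--blue edge-coloring of $K_n$ has an $(a,u;b,v)$-cycle cover if and only if
\[
   n\le\alpha+\beta+M(a,b)-\varepsilon.
\]
\end{theorem}

The case $u=v=0$ reads as follows.

\begin{corollary}\label{cor:cycles}
Every red--blue edge-colored $K_n$ can be covered by at most $a$ red cycles or by
at most $b$ blue cycles if and only if
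\[
   n\le\begin{cases}ab&\text{if }\min\{a,b\}=2,\\ ab+1&\text{otherwise.}\end{cases}
\]
In particular, for $n\ge2$ and $n\ne5$, the number of cycles of one color needed
in the worst case is exactly $\ceil{\sqrt{n-1}}$. For $n=5$ it is $3$.
\end{corollary}

The bound of Theorem~\ref{thm:LTY} was shown in~\cite{LTY} to be attained when
$n+1$ is a square. By Corollary~\ref{cor:cycles}, it can be lowered by one when
$n=k^2+1$ with $k\ge1$ and $k\ne2$, and it is attained for all other $n$.

As in \cite{EG,PVW,CC,LTY}, we start from a longest monochromatic path or cycle,
say blue. The red cliques formed by successors of blue neighbours, and their
extension by alternating red paths, were used in \cite{PVW,CC}. Their cycle
versions, including the joining of two such cliques, appear in~\cite{LTY}. In
place of the minimal counterexample arguments of those papers, we weigh the
vertices gained from the cliques against the vertices at which a greedy extension
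can get stuck, and we finish with a two-sided covering lemma. The proofs do not
use Theorems~\ref{thm:EG}--\ref{thm:LTY}. For covers with more colors and for
partitions, see \cite{EM,Gy,Po}.

We close this section with notation. Let $G$ be a red--blue edge-colored $K_n$. We
say that $x$ is \emph{red to} $y$ if the edge $xy$ is red, and red to a set if it
is red to every vertex of the set; likewise for blue. A \emph{trivial} path or
cycle has one vertex and belongs to both colors. For disjoint vertex sets $D$ and
$Z$, let $G[D,Z]$ be the colored complete bipartite graph between them. An
$(a,u;b,v)$-path cover \emph{of the pair} $(D,Z)$ is a family of at most $a$ red
paths of $G$ missing at most $u$ vertices of $D$, or of at most $b$ blue paths of
$G$ missing at most $v$ vertices of $Z$; likewise for cycles. We often use the
following remark without comment: if $i\le a$ red paths or cycles miss at most
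$\alpha-i$ of the relevant vertices, then adding trivial ones gives a cover. The
same holds in blue with $b$ and $\beta$.

\section{Preliminaries}

We need two results on long monochromatic paths and cycles. They are the diagonal
cases with $a=b=1$ of our two theorems.

\begin{lemma}[Gerencs\'er and Gy\'arf\'as~\cite{GG}]\label{lem:GG}
A longest monochromatic path in a red--blue edge-colored $K_n$ has more than
$2n/3$ vertices.
\end{lemma}

\begin{lemma}[Faudree, Lesniak and Schiermeyer~\cite{FLS}]\label{lem:FLS}
For $n\ge6$, a longest monochromatic cycle in a red--blue edge-colored $K_n$ has at
least $2n/3$ vertices.
\end{lemma}

Call $G[D,Z]$ \emph{split} if there are partitions $D=D_1\cup D_2$ and
$Z=Z_1\cup Z_2$ into nonempty sets such that the edges between $D_i$ and $Z_j$ are
red for $i=j$ and blue for $i\ne j$. Call it \emph{evenly split} if, in addition,
the four sets have the same size. The next lemma refines a theorem of Gy\'arf\'as
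and Lehel~\cite{GL}.

\begin{lemma}[Pokrovskiy~\cite{Po}]\label{lem:Po}
If $|D|=|Z|$ and $G[D,Z]$ is not split, then the vertices of $G[D,Z]$ can be
partitioned into a red path and a blue path of $G[D,Z]$, one of which may be empty.
\end{lemma}

\begin{lemma}[Moon and Moser~\cite{MM}]\label{lem:MM}
A bipartite graph with two parts of size $s\ge2$ is Hamiltonian if any two
nonadjacent vertices in different parts have degree sum at least $s+1$. In
particular, it is Hamiltonian if all degrees in one part are at least $s-1$ and
all degrees in the other part are at least $2$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:paths}}

The statement is unchanged if we exchange the colors together with $(a,u)$ and
$(b,v)$. For necessity we use the standard construction; see \cite{PVW}. Let
$\chi_0$ be the coloring in which $V(K_n)=A\cup B$ with $|B|=\beta$, the edges
inside $A$ are blue, and all other edges are red. Suppose that
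$n>\alpha+\beta+a\beta$, that is, $|A|>a(\beta+1)+u$. A red path contains at most
$\beta+1$ vertices of $A$, so $a$ red paths miss more than $u$ vertices. The blue
graph has $\beta+1$ components, so $b$ blue paths miss more than $v$ vertices. The
case $n>\alpha+\beta+b\alpha$ is symmetric.

For sufficiency, we first prove two lemmas about a pair of disjoint vertex sets.

\begin{lemma}\label{lem:pair}
Let $D$ and $Z$ be disjoint nonempty sets such that $G[D,Z]$ is not evenly split.
Let $k$ be the largest number of vertices of $D$ on a red path of $G[D,Z]$, and
let $t$ be the largest number of vertices of $Z$ on a blue path of $G[D,Z]$. Then
$k+t\ge\min\{|D|,|Z|\}+1$.
\end{lemma}

\begin{proof}
By symmetry, let $s=|Z|\le|D|$. Since $k,t\ge1$, we may assume $s\ge2$. Suppose
that $|D|>s$, and take an $s$-set $D'\subset D$ and a vertex $x\in D\setminus D'$.
If $G[D',Z]$ is evenly split, exchange $x$ for a vertex of $D'$ whose red
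neighbourhood in $Z$ differs from that of $x$. The resulting pair is not evenly
split. So we may assume that $|D|=s$.

Suppose that $G[D,Z]$ is not split, and take the two paths of Lemma~\ref{lem:Po}.
If one is empty, then $k=s$ or $t=s$, and we are done. Otherwise two edges of
$G[D,Z]$ join them into a Hamilton cycle. If this cycle is monochromatic, we are
again done. If not, it consists of a red path and a blue path with the same two
ends. Let $j$ of these ends lie in $Z$, and let the red path have $k_0$ vertices in
$D$. It then has $k_0-1+j$ vertices in $Z$, so the blue path has $s-k_0+1$ vertices
in $Z$, as required.

Now let $G[D,Z]$ be split, and put $d_i=|D_i|$ and $z_i=|Z_i|$. Then
$k\ge\min\{d_i,z_i+1\}$ for $i=1,2$, and $t\ge\min\{z_2,d_1+1\}$. Choose the
indices so that $d_1\ge z_1$, and so that $d_1\le d_2$ if $d_1=z_1$. Then
$d_2\le z_2$ and $k\ge d_2$. If $z_2>d_1$, then $k+t\ge d_2+d_1+1$. If $z_2\le d_1$,
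then $d_1>z_1$, since otherwise the four sizes would be equal. Hence
$k+t\ge z_1+1+z_2$.
\end{proof}

Repeated use of Lemma~\ref{lem:pair} gives the two-sided covering lemma.

\begin{lemma}\label{lem:two-sided}
Let $D$ and $Z$ be disjoint sets with
$|D|+|Z|\le\alpha+\beta+\min\{a\beta,b\alpha\}+1$. Then $(D,Z)$ has an
$(a,u;b,v)$-path cover by edge-disjoint paths of $G[D\cup Z]$ that use no edge
inside $D$.
\end{lemma}

\begin{proof}
We use induction on $a+b$. If $|D|\le\alpha$ or $|Z|\le\beta$, trivial paths
suffice. So let $|D|=\alpha+p$ and $|Z|=\beta+q$, where $p,q\ge1$. Then
$p\le a\beta$ and $q\le b\alpha$.

Suppose that $G[D,Z]$ is evenly split. Take an edge between $Z_1$ and $Z_2$. It
joins Hamilton paths of the two components of $G[D,Z]$ in its own color, and gives
a monochromatic path through all of $D\cup Z$. So we may assume that
Lemma~\ref{lem:pair} applies.

Let $|Z|\le|D|$, so that $k+t\ge\beta+q+1$. If $t\ge q+1$, then one blue path
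misses at most $\beta-1$ vertices of $Z$, and we are done. Otherwise a red path $R$
of $G[D,Z]$ contains at least $\beta+1$ vertices of $D$. If $a=1$, then $R$ misses
at most $\alpha+p-\beta-1\le u$ vertices of $D$. Let $a\ge2$. Since $b\le\beta$,
replacing $a$ by $a-1$ lowers the bound in the lemma by at most $\beta+1$. By
induction, $(D\setminus V(R),Z)$ has an $(a-1,u;b,v)$-path cover of the required
kind. If it is blue, we are done. If it is red, we add $R$. The paths remain
edge-disjoint because every edge of $R$ has an end in $V(R)\cap D$.

If $|D|<|Z|$, the same argument applies with the roles exchanged: either one red
path suffices, or we delete from $Z$ the at least $\alpha+1$ vertices on a blue
path of $G[D,Z]$.
\end{proof}

From now on let $n\le\alpha+\beta+\min\{a\beta,b\alpha\}$. Let
$P=x_1x_2\cdots x_m$ be a longest monochromatic path in $G$. By symmetry we take it
to be blue. Put $X=V(P)$, $Y=V(G)\setminus X$ and $w=|Y|$. If $w<\beta$, then $P$
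extends to a cover. By this and Lemma~\ref{lem:GG}, we may assume that
\begin{equation}\label{eq:path-basic}
   w\ge\beta\qquad\text{and}\qquad m\ge2w+1.
\end{equation}
For $y\in Y$, let $N(y)$ be the set of blue neighbours of $y$ in $X$. For
$U\subseteq X\setminus\{x_m\}$, let $U^+=\{x_{j+1}:x_j\in U\}$. The following
consequences of the maximality of $P$ are standard; compare \cite{PVW,CC}.

\begin{lemma}\label{lem:path-facts}
Let $y\in Y$ and $y'\in Y\setminus\{y\}$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $N(y)$ contains neither an end of $P$ nor two consecutive vertices of $P$.
\item $N(y)^+\cup\{x_1,y\}$ is a red clique.
\item $|N(y)^+\cap N(y')|\le1$.
\end{enumerate}
Consequently, $|N(y)|\le(m-1)/2$ and $|N(y)\cup N(y')|\le(m+1)/2$.
\end{lemma}

\begin{proof}
If (i) fails, $y$ can be added to $P$. If $x_j\in N(y)$ and $x_1x_{j+1}$ is blue,
then $yx_j\cdots x_1x_{j+1}\cdots x_m$ is a longer blue path. Let $x_i,x_j\in N(y)$
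with $i<j$. The disjoint blue paths $x_1\cdots x_iyx_j\cdots x_{i+1}$ and
$x_{j+1}\cdots x_m$ cannot be joined by a blue edge $x_{i+1}x_{j+1}$, or by a blue
path $x_{i+1}y'x_{j+1}$. This proves (ii) and (iii). Finally, for $U=N(y)$ and for
$U=N(y)\cup N(y')$ we have $U\cup U^+\subseteq X\setminus\{x_1\}$, while
$|U\cap U^+|$ is $0$ in the first case and at most $2$ in the second.
\end{proof}

Let $\lambda$ be the largest of the numbers $|N(y)|$ and $|N(y)\cup N(y')|-2$, over
$y,y'\in Y$. Then $0\le\lambda\le(m-1)/2$. The next lemma shows that $\lambda$
measures both what the red cliques gain and where the greedy extension can stop.

\begin{lemma}\label{lem:red-paths}
For every $i\ge1$, there are at most $i$ red paths that cover $Y$ and exactly
$T=\min\{i(w+1)+\lambda,\ m-\lambda\}$ vertices of $X$. No two of them share a
vertex of $X$, and none uses an edge inside $Y$. In particular, they are
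edge-disjoint.
\end{lemma}

\begin{proof}
Write $Y=\{y_1,\dots,y_w\}$ so that $|N(y_1)\cup N(y_2)|\ge\lambda$, where $N(y_2)$
is read as $\emptyset$ if $w=1$. By \eqref{eq:path-basic}, $T\ge w+1$. Put
$h=\min\{\lambda,T-w-1\}$ and choose an $h$-set $U\subseteq N(y_1)\cup N(y_2)$. List
first the vertices of $U^+\cap N(y_1)^+$, then $x_1$, and then the rest of $U^+$. By
Lemma~\ref{lem:path-facts}(ii), this is a red path $L$ on $h+1$ vertices. Its first
vertex is red to $y_1$, and its last vertex is red to $y_2$ if $w\ge2$.

A \emph{template} with $r$ slots, where $1\le r\le w+1$, is the sequence
\[
   \ast\ y_1\ast y_2\ast\cdots\ast y_{r-1}\ \ast ,
\]
in which each $\ast$ is a slot; for $r=1$ it is a single slot. Since
$w+1\le T-h\le i(w+1)$, we can take at most $i$ templates with $T-h$ slots in
total, the first of which has $w+1$ slots. Put $L$ in the slot following $y_1$ in
the first template. We fill the other slots, one at a time, with unused vertices of
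$X$ that are red to the adjacent vertices of $Y$.

We begin with the slots lying between two vertices of $Y$. These exist only if
$w\ge2$. When we fill one of them, both end slots of the first template are still
empty, so at most $T-3\le m-\lambda-3$ vertices are in use. At most $\lambda+2$
vertices are unsuitable, so a choice is available. When we fill any remaining slot,
at most $m-\lambda-1$ vertices are in use and at most $\lambda$ are unsuitable. Thus
all slots can be filled, and the templates become the required paths.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:paths}. By \eqref{eq:path-basic},
\begin{equation}\label{eq:path-m}
   m=n-w\le\alpha+a\beta\le u+a(w+1).
\end{equation}

\case{Case 1. $\lambda\le u$.}
Apply Lemma~\ref{lem:red-paths} with $i=a$. By \eqref{eq:path-m}, the resulting
paths miss at most $u$ vertices.

\case{Case 2. $\lambda>u$.}
Here $a\ge2$, since $a=1$ would give $\lambda\le(m-1)/2\le m-w-1\le u$. Put
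\[
   i=\max\{1,\alpha-\lambda\},\qquad a'=a-i,\qquad \alpha'=\alpha-i.
\]
Then $a'\ge1$ and $\alpha'\le\lambda$. Take the paths of Lemma~\ref{lem:red-paths},
and let $D\subseteq X$ be the set of vertices they miss. Thus
$|D|=\max\{\lambda,\,m-i(w+1)-\lambda\}$. If $|D|\le\alpha'$, we are done, so assume
that $|D|>\alpha'$. We claim that
\begin{equation}\label{eq:path-goal}
   |D|+w\le\beta+\min\{a'\beta+u,\ b\alpha'\}.
\end{equation}

If $|D|=m-i(w+1)-\lambda$, then
\[
   |D|+w\le n-i(\beta+1)-\alpha'\le\beta+\min\{a\beta,b\alpha\}-i\beta
   \le\beta+\min\{a'\beta,b\alpha'\},
\]
which gives \eqref{eq:path-goal}. Otherwise $|D|=\lambda>\alpha'$, so $i=1$ and
$\lambda\ge\alpha$. Then $n\ge2\alpha+1+\beta$, which forces $b\ge2$. Since
$\lambda,w\le(m-1)/2$, we have
\[
   3(\lambda+w)\le2n-2\le2(\alpha+\beta+a\beta)-2
   =3(a\beta+u)+2-(a-2)(\beta-2)-u.
\]
Hence $\lambda+w\le a\beta+u$. The same computation, starting from
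$n\le\alpha+\beta+b\alpha$, gives $\lambda+w\le b\alpha+v$. These two inequalities
are \eqref{eq:path-goal} for $i=1$.

As $|D|>\alpha'$ and $w\ge\beta$, inequality \eqref{eq:path-goal} implies $b\ge2$.
Its right side equals
\[
   \alpha'+(\beta-1)+\min\{a'(\beta-1),(b-1)\alpha'\}+1,
\]
so Lemma~\ref{lem:two-sided} gives an edge-disjoint $(a',u;b-1,v)$-path cover of
$(D,Y)$. If it is red, add the at most $i$ red paths chosen above; each of their
edges has an end in $X\setminus D$. If it is blue, add $P$; each edge of $P$ lies
inside $X$. In both cases we obtain an edge-disjoint $(a,u;b,v)$-path cover of
$G$. This proves Theorem~\ref{thm:paths}.\qed

\section{Proof of Theorem~\ref{thm:cycles}}

Write $M=M(a,b)$. We have $M\le\min\{a(\beta-1),b(\alpha-1)\}$, and $M\le1$ if
$\alpha,\beta\le2$. Moreover,
\begin{equation}\label{eq:M}
   M-M(a-1,b)\le\beta-1\quad(a\ge2),\qquad M-M(a,b-1)\le\alpha-1\quad(b\ge2).
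\end{equation}
Indeed, the first inequality is clear if $u=v=0$. If $v\ge1$, it follows from
$b\le\beta-1$. If $v=0<u$, it follows from $M=a(b-1)$. The second is symmetric.

We first prove necessity. Up to symmetry, the following four colorings cover all
cases. The first three are based on $\chi_0$.

\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item Let $n>\alpha+\beta+a(\beta-1)$. In $\chi_0$ we have $|A|>a\beta+u$, and a red
cycle contains at most $\beta$ vertices of $A$. The blue graph has $\beta+1$
components. So there is no cover.

\item Let $u=v=0$ and $n\ge ab+2$. Fix $x\in A$ and recolor blue all edges between
$x$ and $B$. A blue cycle through $y\in B$ lies in $\{x,y\}$, so $b$ blue cycles
covering $B$ miss $A\setminus\{x\}$. In red, $x$ needs a cycle of its own, and
$a-1$ further cycles cover at most $(a-1)b<|A|-1$ vertices of $A$.

\item Let $\beta=2\le\alpha$ and $u\le1$. Then $M=\alpha-1$. Let
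$n\ge\alpha+\beta+M=2\alpha+1$, write $B=\{y_1,y_2\}$, and recolor blue two disjoint
edges $x_1y_1$ and $x_2y_2$ with $x_1,x_2\in A$. A blue cycle through $y_j$ lies in
$\{x_j,y_j\}$, and $n\ge5$, so there is no blue cover. A red cycle contains at most
two vertices of $A$, and only one if it passes through $x_1$ or $x_2$. A red cover
would have at least $2-u$ cycles of the latter kind. It would therefore miss at
least $(2\alpha-1)-(2a-2+u)=u+1$ vertices of $A$, which is impossible.

\item Let $a=b=u=v=1$ and $n=4$. Color $K_4$ so that each color forms a path on four
vertices. Then every monochromatic cycle misses at least two vertices.
\end{enumerate}

For sufficiency, let $n\le\alpha+\beta+M-\varepsilon$. If $n\le\alpha+1$, then either
a red edge or a spanning blue cycle gives a cover. The case $n\le\beta+1$ is
symmetric. So we may assume that $n\ge\max\{\alpha,\beta\}+2$. Then $M>0$ or
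$\alpha,\beta\ge2$; since $M=0$ when $\min\{\alpha,\beta\}=1$, we have
$\alpha,\beta\ge2$ in any case.

If $n=4$, then $\alpha=\beta=2$ and $\varepsilon\ne2$, so by symmetry $a=2$. There is
a monochromatic triangle or a pair of disjoint red edges, and either gives a cover.
If $n=5$, then $\alpha$ and $\beta$ are not both $2$, so by symmetry $\alpha=3$. A red
cycle on at least three vertices gives a cover. If there is none, the red edges lie
in one of the three trees on five vertices. The complement of each of these trees
contains a $4$-cycle, and a blue $4$-cycle gives a cover.

From now on let $n\ge6$. Let $C$ be a longest monochromatic cycle, which we take to
be blue, and orient it. Put $X=V(C)$, $Y=V(G)\setminus X$, $m=|X|$ and $w=|Y|$. As
before, using Lemma~\ref{lem:FLS}, we may assume that
\begin{equation}\label{eq:cycle-basic}
   w\ge\beta\ge2\qquad\text{and}\qquad m\ge2w.
\end{equation}
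We also have $\alpha\ge3$. Indeed, $\alpha=2$ would give
$3\beta\le n\le\beta+2+M\le2\beta+2$, hence $\beta=2$, $M\le1$ and $n\le5$.

For $y\in Y$, let $N(y)$ be the set of blue neighbours of $y$ in $X$. Successors
$x^+$ and sets $U^+$ now refer to $C$. The facts in the next lemma are standard,
and most of them are recorded in~\cite{LTY}.

\begin{lemma}\label{lem:cycle-facts}
Let $y$ and $y'$ be distinct vertices of $Y$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $N(y)$ contains no two consecutive vertices of $C$, so $|N(y)|\le m/2$.
\item $N(y)^+\cup\{y\}$ is a red clique.
\item $|N(y)^+\cap N(y')|\le1$.
\item If $yy'$ is blue, then $|N(y)\cup N(y')|\le m/2$.
\item If $|N(y)|,|N(y')|\ge2$, then some blue cycle contains $y$ and $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, $y$ can be inserted into $C$. If (ii) or (iii) fails, then for some
distinct $x,z\in N(y)$ we can replace the edges $xx^+$ and $zz^+$ by $xyz$ together
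with $x^+z^+$ or $x^+y'z^+$. This gives a longer blue cycle. If $yy'$ is blue, then
$N(y)\cup N(y')$ contains no two consecutive vertices, since otherwise $y$, $y'$ or
the edge $yy'$ could be inserted. This proves (iv). In (v), the blue graph on
$X\cup\{y,y'\}$ is $2$-connected.
\end{proof}

A \emph{system} is a family of vertex-disjoint red paths of $G[X,Y]$, possibly
trivial, with all their ends in $Y$. Every system can be closed up.

\begin{lemma}\label{lem:closing}
For every nonempty system, some red cycle contains all its paths.
\end{lemma}

\begin{proof}
Arrange the paths cyclically and join consecutive ends $y,y'$ one pair at a time.
If $yy'$ is red, use this edge. Otherwise $y$ and $y'$ have at least $m/2\ge w$
common red neighbours in $X$, by Lemma~\ref{lem:cycle-facts}(iv). At most $w-1$
vertices of $X$ are in use at this moment, so we can join $y$ and $y'$ through a
new one.
\end{proof}

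One configuration needs separate treatment. Call $G$ \emph{special} if $w\ge3$ and
there are distinct $x_1,x_2\in X$ and $z_1,z_2\in Y$ such that, for $j=1,2$, we have
$N(z_j)=\{x_j\}$ and $z_{3-j}$ is the only red neighbour of $x_j$ in $G$. Put
$\theta=0$ if $G$ is special, and $\theta=1$ otherwise. We next prove the analogue
of Lemma~\ref{lem:pair}.

\begin{lemma}\label{lem:cycle-pair}
Let $D\subseteq X$ and $Z\subseteq Y$ be nonempty. Let $k$ be the largest number of
vertices of $D$ on a red cycle of $G$, and let $t$ be the largest number of vertices
of $Z$ on a blue cycle of $G$. Then $k+t\ge\min\{|D|,|Z|\}$, unless $|D|=|Z|=3$ and
$G$ is special.
\end{lemma}

\begin{proof}
Put $s=\min\{|D|,|Z|\}$ and suppose that $k+t<s$. Then $s\ge3$.

\case{Case 1. $t=1$.}
By Lemma~\ref{lem:cycle-facts}(v), all but at most one vertex $z\in Z$ satisfy
$|N(z)|\le1$. Let $Z_0$ consist of $s-1$ such vertices.

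Suppose that $s\ge4$. Take $s$ vertices of $D$ and discard one with the most blue
neighbours in $Z_0$. Each of the remaining $s-1$ vertices has at most $(s-1)/2$ blue
neighbours in $Z_0$, and hence at least two red ones. Each vertex of $Z_0$ is red to
at least $s-2$ of them. Lemma~\ref{lem:MM} gives $k\ge s-1$, a contradiction.

So $s=3$ and $k=1$. In particular, $D$ is a blue clique. Write $Z_0=\{z_1,z_2\}$.
These two vertices have at most one common red neighbour in $D$, so
$D=\{x_0,x_1,x_2\}$ with $N(z_j)=\{x_j\}$ for $j=1,2$. Suppose that $x_1$ has a red
neighbour $z\ne z_2$. If $z\in X$, then $z\notin D$ and $x_1zz_1x_0z_2x_1$ is a red
cycle. If $z\in Y$, then $z$ has at least $m/2\ge3$ red neighbours in $X$. Choose
one, $x$, outside $\{x_0,x_1\}$; then $x_1zxz_1x_0z_2x_1$ is a red cycle. Both
contradict $k=1$. The same argument applies to $x_2$, so $G$ is special. Every vertex
of $Z\setminus Z_0$ is now blue to $x_1$ and $x_2$, and therefore $|Z|=3$.

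\case{Case 2. $t\ge2$.}
Choose $s$-sets $D_0\subseteq D$ and $Z_0\subseteq Z$. Let $\mathcal F$ be a system in
$G[D_0,Z_0]$ that covers $Z_0$ and contains as many vertices of $D_0$ as possible, say
$f$. It has $j=s-f$ paths, and it misses a set $D'\subseteq D_0$ of size $j$. By
Lemma~\ref{lem:closing}, $f\le k$, so $j>t\ge2$. By maximality,
\begin{equation}\label{eq:one-path}
   \text{each vertex of $D'$ is red to ends of at most one path of $\mathcal F$.}
\end{equation}

If every path had an end with two blue neighbours in $D'$, then Lemma~\ref{lem:MM}
would give a blue cycle through $j$ such ends, contrary to $j>t$. So there is a path
$R\in\mathcal F$ each of whose ends has at most one blue neighbour in $D'$. Since
$j\ge3$, its ends have a common red neighbour $x\in D'$. Let $D''\subset D'$ consist of
$j-1$ red neighbours of one end of $R$, and let $E$ be the set of ends of the other
paths. By \eqref{eq:one-path}, all edges between $D''$ and $E$ are blue. Hence
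$t\ge j-1$, and so $f=k\ge1$. Thus $\mathcal F$ has a nontrivial path. Also,
\begin{equation}\label{eq:no-close}
\begin{gathered}
   \text{if $\mathcal F$ has only one nontrivial path,}\\
   \text{then its ends have no common red neighbour in $D'$,}
\end{gathered}
\end{equation}
since otherwise $k>f$. It follows that some path other than $R$ is nontrivial, so
$|E|\ge j$.

Suppose that $R$ is nontrivial. Close it into a cycle through $x$, and delete a vertex
$x'\in V(R)\cap D_0$ from this cycle. We obtain another maximum system, in which $x'$
is uncovered and red to the ends of the new path. By \eqref{eq:one-path} for this
system, $x'$ is blue to $E$. Now all edges between $D''\cup\{x'\}$ and $E$ are blue, so
$t\ge j$, a contradiction.

Thus $R$ is trivial. Let $x^*$ be the vertex of $D'\setminus D''$. If it has two blue
neighbours in $E$, then again $t\ge j$. Otherwise \eqref{eq:one-path} shows that $j=3$,
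that one of the two paths other than $R$ is trivial, and that $x^*$ is red to both ends
of the remaining one. This contradicts \eqref{eq:no-close}.
\end{proof}

As for paths, we deduce a two-sided covering lemma. Its parameters are arbitrary and
need not be those fixed above.

\begin{lemma}\label{lem:cycle-two-sided}
Let $a,b\ge1$ and $u,v\ge0$. If $D\subseteq X$ and $Z\subseteq Y$ satisfy
$|D|+|Z|\le\alpha+\beta+M(a,b)+\theta$, then $(D,Z)$ has an $(a,u;b,v)$-cycle cover.
\end{lemma}

\begin{proof}
We use induction on $a+b$. We may assume that $|D|=\alpha+p$ and $|Z|=\beta+q$ with
$p,q\ge1$, so that $p+q\le M(a,b)+\theta$. If $|D|=|Z|=3$, then $\alpha,\beta\le2$ and
$M(a,b)\le1$, which forces $\theta=1$. So the exception in Lemma~\ref{lem:cycle-pair}
does not occur.

Let $|Z|\le|D|$, so that $k+t\ge\beta+q$. If $t\ge q+1$, we are done. Otherwise a red
cycle contains at least $\beta$ vertices of $D$. If $a=1$, then
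$p\le M(1,b)\le\beta-1$, and this cycle misses at most $u$ vertices of $D$. If $a\ge2$,
then by \eqref{eq:M}, replacing $a$ by $a-1$ lowers the bound in the lemma by at most
$\beta$. We delete the vertices of the cycle from $D$ and apply induction. The case
$|D|<|Z|$ is the same with the roles exchanged.
\end{proof}

The last lemma is the counterpart of Lemma~\ref{lem:red-paths}.

\begin{lemma}\label{lem:red-cycles}
There are integers $\lambda\le\ceil{m/2}$ and $0\le c\le\min\{2,\lambda\}$ such that,
for every $i\ge1$, some at most $i$ red cycles cover $Y$ and miss at most
\[
   \max\{\lambda,\ m-iw-\lambda+c\}
\]
vertices of $X$. If $w\ge3$, we may require in addition that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\lambda\le m/2$, and $c=2$ only if some blue cycle contains two vertices of $Y$;
\item if $G$ is special, then $\lambda\le m/2-1$ and $c=0$.
\end{enumerate}
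\end{lemma}

\begin{proof}
Let $\nu$ be the maximum of $|N(y)\cup N(y')|$ over distinct $y,y'\in Y$. If $\nu=0$,
take $\lambda=c=0$. So let $\nu\ge1$, and choose a pair $y,y'$ attaining $\nu$ with
$|N(y)|$ as large as possible. Then $|N(y)|\ge|N(y')|$.

We first describe a construction. Take $i$ copies of a cyclic order of $Y$. Each copy
has $w$ \emph{slots}, one between each two consecutive vertices. For a slot $\sigma$
between $z$ and $z'$, put $U_\sigma=N(z)\cup N(z')$. A vertex of $X$ \emph{fits}
$\sigma$ if it is not in $U_\sigma$. In each case below we specify a set $S\subseteq X$
and put $j\le2$ vertices of $S$ into slots of the first copy that they fit. The other
slots are \emph{free}. Fill as many free slots as possible with distinct fitting
vertices of $X\setminus S$, and let $D$ be the set of unused vertices of $X\setminus S$.

Each copy is now a red cycle through $Y$, or a system covering $Y$, which we close by
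Lemma~\ref{lem:closing}. If a red cycle contains an edge from a vertex $z\in Y$ to
$N(z)^+$, then all missing vertices of $N(z)^+$ can be inserted into that edge, by
Lemma~\ref{lem:cycle-facts}(ii). In each case this will allow us to enlarge the first
cycle so that it contains $S$. The cycles then miss only vertices of $D$. We have
$|D|\le m-|S|$, and the following hold.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt]
\item If all free slots are filled, then $|D|=m-iw-(|S|-j)$.
\item If a free slot $\sigma$ is empty, then $D\subseteq U_\sigma$, so $|D|\le\nu$. If,
moreover, some vertex of $D$ fits some free slot $\tau$, then $|D|\le\nu-1$.
\end{enumerate}
For the last assertion, note that $\tau$ is filled, say by $x$. If $x$ fitted $\sigma$,
we could move it there and refill $\tau$ from $D$, contrary to maximality. Hence
$x\in U_\sigma\setminus D$.

\case{Case 1. $N(y')=\emptyset$ or $N(y)\cap N(y')\ne\emptyset$.}
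Make $y$ and $y'$ consecutive and let $S=N(y)^+\cup N(y')^+$. Between $y$ and $y'$ put a
vertex of $N(y)^+$, chosen in $N(y')^+$ if $N(y')\ne\emptyset$. Then $|S|=\nu$ and $j=1$.
Take $\lambda=\min\{\nu,\floor{m/2}\}$ and $c=1$. If $\nu\le m/2$, the required bound
follows from (F1) and (F2). Otherwise $|D|\le m-\nu\le\lambda$.

\case{Case 2. $N(y)\cap N(y')=\emptyset$ and $|N(y')|\ge2$.}
Let $y,y',y''$ be consecutive, where $y''=y$ if $w=2$, and let $S=N(y)^+\cup N(y')^+$.
By Lemma~\ref{lem:cycle-facts}(iii), we can put a vertex of $N(y)^+$ between $y$ and
$y'$, and a vertex of $N(y')^+$ between $y'$ and $y''$. Then $|S|=\nu$ and $j=2$. As in
Case~1, we may take $\lambda=\min\{\nu,\floor{m/2}\}$, now with $c=2$. By
Lemma~\ref{lem:cycle-facts}(v), $y$ and $y'$ lie on a blue cycle.

\case{Case 3. $N(y)\cap N(y')=\emptyset$ and $|N(y')|=1$.}
Here $|N(y)|=\nu-1\ge1$. If $w\ge3$, order $Y$ so that $y,z,y'$ are consecutive for some
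$z$, and keep the two slots at $z$ free. If $\nu\ge3$, let $S=N(y)^+$ and put a vertex
of $S$ into a slot at $y$ that is not required to be free. This is possible by
Lemma~\ref{lem:cycle-facts}(iii). If $\nu=2$, let $S=\emptyset$ and $j=0$. In both cases
$|S|-j=\nu-2$.

Let $w\ge3$, and suppose that a free slot is empty and $|D|=\nu$. By (F2),
$D=N(y)\cup N(z)=N(z)\cup N(y')$. As $N(y)$ and $N(y')$ are disjoint, both lie in $N(z)$.
Thus $|N(z)|=\nu$, contrary to the choice of $y$. So we may take
$\lambda=\nu-1\le m/2$ and $c=1$.

If $w=2$, take $\lambda=\min\{\nu,\ceil{m/2}\}$ and $c=2$. For $\nu\le\ceil{m/2}$ the
bound follows from (F1) and (F2). Otherwise $|S|=\nu-1\ge m/2$, and so $|D|\le\lambda$.

\medskip
It remains to obtain (ii). Let $G$ be special. Then $m\ge6$, and
$\{x_1,x_2\}\subseteq N(z)$ for every $z\in Y\setminus\{z_1,z_2\}$.

Suppose that $\nu\ge3$. Then $\{y,y'\}\ne\{z_1,z_2\}$, and we are in Case~1. Choose the
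cyclic order so that $z_1$ and $z_2$ are also consecutive. The slot $\tau$ between them
in the first copy is free, and $U_\tau=\{x_1,x_2\}$. Take
$\lambda=\min\{\nu,\floor{m/2}\}-1\ge2$ and $c=0$. We may assume that $|D|\ge3$. Then a
vertex of $D$ fits $\tau$, so $\tau$ is filled and $|D|\le m-\nu-1$. If all free slots
are filled, (F1) gives $|D|\le m-iw-\lambda$. Otherwise (F2) gives
$|D|\le\min\{\nu,m-\nu\}-1\le\lambda$.

Finally, suppose that $\nu=2$. Then all edges between $X'=X\setminus\{x_1,x_2\}$ and $Y$
are red. Take $z\in Y\setminus\{z_1,z_2\}$. By Lemma~\ref{lem:cycle-facts}(i),
$C-\{x_1,x_2\}$ consists of two paths. A blue edge between an end of one and an end of
the other would give a blue Hamilton path of $G[X']$, which $x_1zx_2$ would close into a
blue cycle longer than $C$. So all these edges are red. Since $m\ge6$, there is a red
path on three vertices in $X'$. Using this path or one of its edges in a single slot, we
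obtain a red cycle through $Y$ and $\min\{w+2,m-2\}$ vertices of $X'$. Any $w$ or fewer
vertices of $X'$ lie on a red cycle. So we may take $\lambda=2$ and $c=0$.
\end{proof}

We now finish the proof of Theorem~\ref{thm:cycles}. Fix $\lambda$ and $c$ as in
Lemma~\ref{lem:red-cycles}. By \eqref{eq:cycle-basic},
\begin{equation}\label{eq:cycle-m}
   m\le\alpha+M-\varepsilon\le\alpha+a(\beta-1)\le u+aw.
\end{equation}
If $a=1$, then $\lambda\le\ceil{m/2}\le m-w\le u$. So $a\ge2$ whenever $\lambda>u$.

\case{Case 1. $\lambda\le u$.}
Apply Lemma~\ref{lem:red-cycles} with $i=a$. Since $c\le\lambda$, the resulting cycles
miss at most $u$ vertices, by \eqref{eq:cycle-m}.

\case{Case 2. $\lambda>u$, and $\beta=2$ or $b=1$.}
If $\beta=2$, then $M-\varepsilon\le\alpha-2$. Indeed, $M\le a\le\alpha-2$ for $u\ge2$,
while $M=\alpha-1$ and $\varepsilon\ge1$ for $u\le1$. Thus $m\le2\alpha-2$. If $b=1$ and
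$\beta\ge3$, then $m\le2\alpha-1$, $w\ge3$ and $\lambda\le m/2$. In both cases
\[
   \lambda\le\alpha-1\qquad\text{and}\qquad m\le2\alpha+w-4.
\]
Put $i=\alpha-\lambda$, so that $1\le i<a$. Then
\[
   m-iw+c\le2\alpha-2-(i-1)w\le2\alpha-2i=2\lambda.
\]
Hence the cycles of Lemma~\ref{lem:red-cycles} miss at most $\lambda=\alpha-i$ vertices,
and they extend to a cover.

\case{Case 3. $\lambda>u$, $\beta\ge3$ and $b\ge2$.}
As in Section~3, put $i=\max\{1,\alpha-\lambda\}$, $a'=a-i\ge1$ and
$\alpha'=\alpha-i\le\lambda$. Let $D\subseteq X$ be the set missed by the cycles of
Lemma~\ref{lem:red-cycles}. We may assume that $|D|>\alpha'$. It suffices to show that
\begin{equation}\label{eq:cycle-goal}
   |D|+w\le\alpha'+(\beta-1)+M(a',b-1)+\theta.
\end{equation}
Indeed, Lemma~\ref{lem:cycle-two-sided} then gives an $(a',u;b-1,v)$-cycle cover of
$(D,Y)$. We complete it with the red cycles just chosen if it is red, and with $C$ if it
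is blue.

\case{Subcase 1. $|D|\le m-iw-\lambda+c$.}
If $c=2$ and $w=\beta$, then $C$ and the blue cycle in Lemma~\ref{lem:red-cycles}(i) miss
at most $\beta-2$ vertices, and we are done. Otherwise $c-i(w-\beta)\le\theta$, by
Lemma~\ref{lem:red-cycles}. Using \eqref{eq:M}, we obtain
\begin{align*}
   |D|+w&\le n-iw-\alpha'+c\le\beta+M-i(\beta-1)+\theta\\
   &\le\beta+M(a',b)+\theta\le\beta+M(a',b-1)+\alpha'-1+\theta,
\end{align*}
which is \eqref{eq:cycle-goal}.

\case{Subcase 2. $|D|\le\lambda$.}
Then $\lambda>\alpha'$, so $i=1$. Since $\lambda\le m/2-1+\theta$ and $m\ge2w$, we have
$|D|+w\le2n/3-1+\theta$. Put $M'=M(a-1,b-1)$. By integrality, \eqref{eq:cycle-goal}
follows once $2n<3(\alpha+\beta+M')$. It is therefore enough to show that
\[
   \Delta=\alpha+\beta+3M'-2M>0.
\]
Recall that $a,b\ge2$ and $\alpha,\beta\ge3$. If $u=v=0$, then $\Delta=(a-3)(b-3)+1>0$.
Otherwise
\[
   M'=\min\{(a-1)(\beta-2),\ (b-1)(\alpha-2)\}.
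\]
The first term attains this minimum if $v=0$, and the second does if $u=0$. Since
$\Delta$ is symmetric in the two colors, we may assume that $M'=(a-1)(\beta-2)$ and
$u\ge1$. Then $M\le a(\beta-1)$ gives
\[
   \Delta\ge(a-2)(\beta-3)+u>0.
\]
This proves \eqref{eq:cycle-goal}, and with it Theorem~\ref{thm:cycles}.\qed

\end{document}
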